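# Lepton masses and mixings in an anomaly-free $B-L$ model with a loop-corrected extended seesaw

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an anomaly-free $B-L$ model of $3+1$ neutrino mixing with $A_4\times Z_2\times Z_4$ and CP symmetry. It has fewer scalars than the $S_4$ model of Vien, Long and Cárcamo Hernández, whose solar angle now lies $5.7\sigma$ above the JUNO value. We first show that Standard Model loops replace the massless neutrino of the minimal extended seesaw by the sum rule $(\sum_i m_iU_{si}^{*2})(\sum_i U_{si}^2/m_i)=-1/\rho$. For degenerate heavy neutrinos of mass $M=10^5$–$10^{12}$ GeV, $\rho=0.05$–$0.14$ independently of the flavour structure. Our model needs this correction: the data give $\rho=0.100\pm0.017$, the Standard Model value for $M\sim10^7$–$10^{10}$ GeV. All six oscillation parameters then lie within $1\sigma$ of the December 2026 global fit of Beccaria et al. The solution has normal ordering and predicts $\sin^2\theta_{23}=0.560$, $\delta_{CP}=180^\circ$ and $m_4|U_{\alpha4}|^2=(2.29,\,0.24,\,3.39)$ meV for $\alpha=e,\mu,\tau$.

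## I. Introduction

Neutrino data have changed in two ways that matter for models with a light sterile state. JUNO has measured $\sin^2\theta_{12}=0.3036\pm0.0064$ [1]. MicroBooNE and KATRIN have excluded most of the region in which one sterile neutrino could explain the short-baseline anomalies [2], although smaller mixing remains allowed. Table I lists the three-neutrino parameters that we use.

**Table I.** Oscillation parameters for normal ordering [3].

| Parameter | Best fit $\pm1\sigma$ | $3\sigma$ range |
|---|---|---|
| $\Delta m^2_{21}\ (10^{-5}\,\mathrm{eV}^2)$ | $7.42\pm0.07$ | 7.22–7.63 |
| $\Delta m^2_{31}\ (10^{-3}\,\mathrm{eV}^2)$ | $2.506^{+0.016}_{-0.014}$ | 2.461–2.553 |
| $s^2_{12}$ | $0.3033^{+0.0057}_{-0.0056}$ | 0.2866–0.3208 |
| $s^2_{13}$ | $0.02212^{+0.00054}_{-0.00055}$ | 0.02046–0.02376 |
| $s^2_{23}$ | $0.546^{+0.017}_{-0.024}$ | 0.440–0.587 |
| $\delta_{CP}\ (^\circ)$ | $194^{+22}_{-20}$ | 133–352 |

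The minimal extended seesaw (MES) [4] generates a light sterile mass from the same heavy neutrinos that generate the active masses. It has been combined with flavour symmetries many times. In Ref. [5], an $A_4$ model describes all observables with four parameters. In Ref. [6], $A_4$ is combined with gauged $B-L$, and anomaly cancellation is left open. In Ref. [7], Vien, Long and Cárcamo Hernández give a $B-L$ model with $S_4\times Z_3\times Z_4$, two Higgs doublets and five neutrino parameters. Its four singlets of $B-L=-1$ also leave the gauge anomalies uncancelled.

Refs. [5, 7] predict TM$_2$ mixing, and hence $s_{12}^2\geq0.340$, which JUNO excludes at $5.7\sigma$. The TM$_1$ alternative, studied for $3+1$ neutrinos in Ref. [8], gives $0.318$ at small sterile mixing and is $2.3\sigma$ high. Three-parameter models confronted with JUNO exist [9], but contain no light sterile state.

These MES models are treated at tree level, where one neutrino is massless. The relevant one-loop self-energy is known [10], as is the different running of the Weinberg operator and of neutrino Yukawa couplings [11]. With three light singlets, this loop can generate all the active masses [12]. We use the same ingredients for one light singlet, where they give a flavour-independent sum rule. We then keep the three Dirac contractions of Ref. [7], remove its sterile flavon and its second doublet, and impose CP. To our knowledge, both the sum rule and the resulting model are new.

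Section II describes the model. Section III derives the sum rule and the lepton masses and mixings, and compares them with data. Section IV concerns the muon magnetic moment, and Section V concludes. The appendices treat the subleading operators and the scalar potential.

## II. The model

The fields are listed in Table II. All fermions are left-handed Weyl spinors. Only $L$ and $H$ are weak doublets among the fields shown, and quarks are neutral under the discrete group. The flavons $\phi,\varphi,\xi$ are real, so there are nine real singlet scalars, compared with twenty-two in Ref. [7].

**Table II.** Particle content.

| | $L$ | $e^c,\mu^c,\tau^c$ | $N$ | $S$ | $S'$ | $H$ | $\phi$ | $\varphi$ | $\xi$ | $\chi$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $B-L$ | $-1$ | $1$ | $1$ | $-5$ | $5$ | $0$ | $0$ | $0$ | $0$ | $-2$ |
| $A_4$ | $3$ | $1,1'',1'$ | $3$ | $1$ | $1$ | $1$ | $3$ | $3$ | $1$ | $1$ |
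| $Z_2$ | $+$ | $+$ | $-$ | $-$ | $+$ | $+$ | $+$ | $-$ | $-$ | $+$ |
| $Z_4$ | $1$ | $-1$ | $1$ | $-1$ | $i$ | $1$ | $-1$ | $1$ | $1$ | $1$ |

The three $N$ cancel the $B-L$ anomalies of the Standard Model (SM), and $S$ and $S'$ cancel each other's. Since $S'$ is the only field with an imaginary $Z_4$ charge, it appears only in pairs and does not mix with neutrinos. The idea of protecting the MES texture by an exotic gauge charge is due to Heeck and Zhang [13].

We use the $A_4$ basis of Ref. [14], in which

$$
\begin{aligned}
(ab)_1&=a_1b_1+a_2b_3+a_3b_2,\quad (ab)_{1'}=a_3b_3+a_1b_2+a_2b_1,\quad (ab)_{1''}=a_2b_2+a_1b_3+a_3b_1,\\
(ab)_s&=\tfrac13(2a_1b_1-a_2b_3-a_3b_2,\ 2a_3b_3-a_1b_2-a_2b_1,\ 2a_2b_2-a_1b_3-a_3b_1),\\
(ab)_a&=(a_2b_3-a_3b_2,\ a_1b_2-a_2b_1,\ a_3b_1-a_1b_3).
\end{aligned}
$$

CP acts as complex conjugation in this basis [15], so the lepton couplings are real. The CKM phase reaches them only through the Jarlskog invariant in quark loops, which we neglect. The leading interactions are

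$$
\begin{aligned}
-\mathcal L={}&\frac{H^\dagger}{\Lambda}\left[y_ee^c(\phi L)_1+y_\mu\mu^c(\phi L)_{1'}+y_\tau\tau^c(\phi L)_{1''}\right]\\
&+\frac{H}{\Lambda}\left[y_1(LN)_1\xi+y_2((LN)_s\varphi)_1+y_3((LN)_a\varphi)_1\right]\\
&+\frac{y_N}{2}(NN)_1\chi+\frac{y_s}{\Lambda^2}S(N\phi)_1\chi^{\dagger2}+\mathrm{H.c.}
\end{aligned}\tag{1}
$$

The sterile field thus couples to the charged-lepton flavon $\phi$. The vacuum is

$$
\langle\phi\rangle=v_\phi(1,0,0),\quad\langle\varphi\rangle=v_\varphi(1,1,1),\quad\langle\xi\rangle=v_\xi,\quad\langle\chi\rangle=v_\chi. \tag{2}
$$

Appendix B shows that this alignment is the global minimum when three flavon cross couplings are negligible, which we assume.

The charged-lepton mass matrix is diagonal. The $\nu N$, $NN$ and $SN$ mass terms are $D=d\hat D$, $M_R=MP$ and $s=M_S(1,0,0)^T$, where $M=y_Nv_\chi$, $M_S=y_sv_\phi v_\chi^2/\Lambda^2$ and

$$
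P=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\quad
\hat D=P+\frac{x-1}{3}\begin{pmatrix}2&-1&-1\\-1&2&-1\\-1&-1&2\end{pmatrix}+\frac{c}{\sqrt3}\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}. \tag{3}
$$

Here $d=y_1v_\xi\langle H^0\rangle/\Lambda$, $x=1+y_2v_\varphi/(y_1v_\xi)$ and $c=\sqrt3\,y_3v_\varphi/(y_1v_\xi)$ are real. The three heavy neutrinos are degenerate.

As reference scales we take

$$
\Lambda=10^{18}\ \mathrm{GeV},\quad v_\phi\sim v_\varphi\sim v_\xi\sim10^{16}\ \mathrm{GeV},\quad v_\chi=3\times10^{10}\ \mathrm{GeV}. \tag{4}
$$

Then $y_N=0.01$, $y_1\simeq0.04$ and $y_s\simeq0.1$ give $M=3\times10^8$ GeV, the observed active mass scale, and a sterile mass of a few eV. We take the $Z'$ and the new scalars to be much heavier than $M$. Their effects are then suppressed by $M^2/v_\chi^2=10^{-4}$.

## III. Neutrino mass and mixing

### A. Radiative corrections and a mass sum rule

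This subsection applies to any MES whose fields at the seesaw scale are those of the SM, three $N_I$ and $S$. Choose $M_R=\mathrm{diag}(M_I)$, and let $D_I$ be the columns of $D$. We assume that $D$ is invertible and $m_4\ll m_Z$. We work to leading order in the lepton Yukawa couplings and in $D/M_I$ and $s/M_I$, and to all orders in the gauge, Higgs and quark couplings.

Consider the one-particle-irreducible two-point functions at zero momentum.

1. The only coupling of $S$ is the mass term $s_ISN_I$. No loop diagram has an external $S$ leg, so the $\nu S$ and $SS$ entries remain zero and $s$ is uncorrected.
2. At first order in $D$, the $\nu N$ entry contains no internal $N$ line. It equals $D$ times a flavour-independent number. We absorb this number and the universal neutrino wave-function factor into $D$.
3. The $\nu\nu$ entry starts at second order in $D$, with one internal $N$ line. It therefore has the form $\sum_I\eta(M_I)D_ID_I^T/M_I$, where $\eta$ is flavour independent.

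Write $1-\eta(M_I)=1/(1+\rho_I)$. Integrating out the $N_I$ gives the blocks of the light $4\times4$ matrix $\mathcal M$, with $a$ denoting the active flavours:

$$
\mathcal M_{aa}=-\sum_I\frac{D_ID_I^T}{(1+\rho_I)M_I},\qquad
\mathcal M_{as}=-\sum_I\frac{D_Is_I}{M_I},\qquad
\mathcal M_{ss}=-\sum_I\frac{s_I^2}{M_I}. \tag{5}
$$

The matrix $D$ cancels in the Schur complement:

$$
\mathcal M_{ss}-\mathcal M_{as}^T\mathcal M_{aa}^{-1}\mathcal M_{as}=\sum_I\frac{\rho_Is_I^2}{M_I}=-\rho\,\mathcal M_{ss},
\qquad \rho\equiv\frac{\sum_I\rho_Is_I^2/M_I}{\sum_Is_I^2/M_I}. \tag{6}
$$

At tree level $\rho=0$ and one neutrino is massless. For $\rho\,\mathcal M_{ss}\neq0$, the left side of Eq. (6) is $1/(\mathcal M^{-1})_{ss}$. Inserting $\mathcal M=U^*\mathrm{diag}(m_i)U^\dagger$, we obtain

$$
\boxed{\ \Big(\sum_{i=1}^4m_iU_{si}^{*2}\Big)\Big(\sum_{i=1}^4\frac{U_{si}^2}{m_i}\Big)=-\frac1\rho\ } \tag{7}
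$$

No expansion in the active-sterile mixing has been made. If the $N_I$ are degenerate, or if $S$ couples to only one of them, $\rho$ depends on that heavy mass and on SM parameters alone.

For degenerate $N_I$, Eq. (7) is the only constraint. Indeed, let $\mathcal M$ be any invertible symmetric matrix that obeys it. Then $\mathcal M_{aa}$ is invertible, because $(\mathcal M^{-1})_{ss}=\det\mathcal M_{aa}/\det\mathcal M\neq0$. By Takagi factorization, choose $D$ with $DD^T=-(1+\rho)M\mathcal M_{aa}$, and set $s=-MD^{-1}\mathcal M_{as}$. Equation (7) gives $-s^Ts/M=\mathcal M_{ss}$, so all of Eq. (5) holds.

For $m_4\gg m_{1,2,3}$, small mixing and real $U_{s4}$, Eq. (7) becomes

$$
\sum_{i=1}^3\frac{U_{si}^2}{m_i}=-\frac{1+\rho}{\rho\,m_4}. \tag{8}
$$

When the lightest state $\ell$ dominates the sum, $m_\ell\simeq\rho\,m_4|U_{s\ell}|^2/(1+\rho)$.

It remains to compute $\rho$. At one loop and for $M\gg m_h$ [10],

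$$
\eta(M)=\frac{1}{16\pi^2v^2}\left(m_h^2\ln\frac{M^2}{m_h^2}+3m_Z^2\ln\frac{M^2}{m_Z^2}\right),\qquad v=246\ \mathrm{GeV}. \tag{9}
$$

To resum the logarithms, note that below $M$ the three blocks of Eq. (5) are a Weinberg coefficient $C$, a Yukawa coupling $y$ and a bare mass. The bare mass does not run. For $V\supset\lambda(H^\dagger H)^2$, the other two obey [11]

$$
16\pi^2\frac{d\ln C}{d\ln\mu}=4\lambda-3g^2+6y_t^2,\qquad
16\pi^2\frac{d\ln y}{d\ln\mu}=3y_t^2-\tfrac94g^2-\tfrac34g'^2 .
$$

The factor $1/(1+\rho)$ is the change of $C/y^2$ from $M$ down to low energy. To leading-logarithmic accuracy,

$$
\ln(1+\rho)=\eta(\mu_0)+\frac1{16\pi^2}\int_{\mu_0}^M\gamma\,d\ln\mu,\qquad\gamma=4\lambda+\tfrac32(g^2+g'^2). \tag{10}
$$

This agrees with Eq. (9) at first order. We take $\mu_0=173.1$ GeV, for which Eq. (9) gives $\eta(\mu_0)=0.0044$. The trapezoidal rule applied to the couplings tabulated in Ref. [16] gives Table III. We estimate the error from the quadrature, the top mass and subleading logarithms at about 5% of $\rho$.

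**Table III.** The SM loop factor.

| Scale (GeV) | $\mu_0$ | $10^5$ | $10^8$ | $10^{12}$ |
|---|---|---|---|---|
| $\gamma$ | 1.326 | 0.977 | 0.804 | 0.701 |
| $\rho$ | – | 0.052 | 0.094 | 0.143 |

The effect is not negligible in generic MES models. For $M=10^{12}$ GeV, $m_4=1$ eV and $|U_{s\ell}|^2=0.03$, the nominally massless neutrino has $m_\ell\simeq4$ meV. In the three-neutrino SM the corresponding radiative mass is only about $10^{-13}$ eV [17].

### B. Lepton mass and mixing in the three neutrino framework

Return to Eq. (3), and define $m_0=d^2/[(1+\rho)M]$ and $m_s=M_S^2/M$. Up to an overall sign, Eq. (5) becomes

$$
\mathcal M=\begin{pmatrix}m_0\hat DP\hat D^T&\sqrt{(1+\rho)m_0m_s}\;t\\ \sqrt{(1+\rho)m_0m_s}\;t^T&m_s\end{pmatrix}, \tag{11}
$$

where $t$ is the first column of $\hat D$:

$$
t=\left(\frac{1+2x}{3},\ \frac{1-x}{3}-\frac{c}{\sqrt3},\ \frac{1-x}{3}+\frac{c}{\sqrt3}\right)^T. \tag{12}
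$$

For an eigenvalue $m_0a$, elimination of the sterile component gives

$$
\left[\hat DP\hat D^T-\frac{(1+\rho)m_s}{m_s-m_0a}\,tt^T\right]u=a\,u. \tag{13}
$$

For $m_s\gg m_3$, the active mass matrix is therefore $m_0[\hat DP\hat D^T-(1+\rho)tt^T]$.

Let $V$ be the tribimaximal matrix, with columns $(2,-1,-1)/\sqrt6$, $(1,1,1)/\sqrt3$ and $(0,1,-1)/\sqrt2$. Then

$$
V^TPV=\mathrm{diag}(1,1,-1),\quad V^T\hat DV=\begin{pmatrix}x&0&c\\0&1&0\\-c&0&x-2\end{pmatrix},\quad V^Tt=\frac1{\sqrt3}\begin{pmatrix}\sqrt2x\\1\\-\sqrt2c\end{pmatrix}.
$$

In this basis the active matrix is $m_0A$, with

$$
A=\begin{pmatrix}kx^2-c^2&-\sigma x&c(2-x-kx)\\-\sigma x&(2-\rho)/3&\sigma c\\c(2-x-kx)&\sigma c&kc^2-(2-x)^2\end{pmatrix},\quad k=\frac{1-2\rho}{3},\quad\sigma=\frac{\sqrt2(1+\rho)}{3}. \tag{14}
$$

Its determinant is $\rho\,[c^2-x(2-x)]^2$. If $O^TAO=\mathrm{diag}(a_i)$, the masses are $m_i=m_0|a_i|$. The mixing matrix is $U=VO$, up to a factor $i$ in each column with $a_i<0$.

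At $x=c=0$ the eigenvalues are $0$, $(2-\rho)/3$ and $-4$. Small $x$ and $c$ thus give normal ordering, nearly tribimaximal mixing and $m_2/m_3\approx1/6$ together. For nonzero $x$ and $c$ no column of $U$ is fixed, so the TM$_2$ bound does not apply.

### C. 3+1 sterile-active neutrino mixing

At leading order, $m_4=m_s$ and $U_{\alpha4}=\mathcal M_{\alpha s}/m_s$. Equation (11) gives

$$
m_4|U_{\alpha4}|^2=(1+\rho)\,m_0\,t_\alpha^2. \tag{15}
$$

All three products are fixed by the parameters of the active sector.

### D. Effective neutrino mass and Jarlskog invariant

Since $\mathcal M$ is real, $J_{CP}=0$ and $\delta_{CP}$ is $0$ or $\pi$. The sign of $\cos\delta_{CP}$ follows from

$$
|U_{\mu1}|=|s_{12}c_{23}+c_{12}s_{23}s_{13}\cos\delta_{CP}|. \tag{16}
$$

The effective Majorana masses with and without a light $\nu_4$ are

$$
\langle m_{ee}\rangle=\frac{m_0}{3}\left|1+2x^2-2c^2\right|,\qquad
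\langle m^{(3)}_{ee}\rangle=m_0\left|\frac{1+2x^2-2c^2}{3}-(1+\rho)t_e^2\right|. \tag{17}
$$

### E. Numerical analysis

The numbers below follow from the displayed matrices by direct arithmetic. We fix four parameters from $\Delta m^2_{21}$, $\Delta m^2_{31}$, $s^2_{13}$ and $s_{12}^2$:

$$
x=0.090,\qquad c=0.303,\qquad\rho=0.100,\qquad m_0=13.46\ \mathrm{meV}. \tag{18}
$$

At this point

$$
A=\begin{pmatrix}-0.08965&-0.04667&0.57146\\-0.04667&0.63333&0.15712\\0.57146&0.15712&-3.62362\end{pmatrix},\quad
O=\begin{pmatrix}0.98700&-0.03916&-0.15587\\0.03374&0.99874&-0.03730\\0.15713&0.03156&0.98707\end{pmatrix},
$$

with $(a_1,a_2,a_3)=(-2.694\times10^{-4},\ 0.64013,\ -3.71979)$. Hence

$$
VO=\begin{pmatrix}0.8254&0.5446&-0.1488\\-0.2724&0.6149&0.7401\\-0.4946&0.5703&-0.6559\end{pmatrix}. \tag{19}
$$

Equation (16) reads $0.2724=0.3653-0.0929$, so $\delta_{CP}=\pi$. As a check, the components of $t$ along the mass eigenvectors are $t_i=(0.05313,\,0.56594,\,-0.27719)$. They give $\sum_it_i^2/a_i=-10.00=-1/\rho$, which is Eq. (8).

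**Table IV.** The model at the point (18), with deviations from Table I.

| Quantity | Value | Status |
|---|---|---|
| $\Delta m^2_{21}$ | $7.42\times10^{-5}\ \mathrm{eV}^2$ | fitted |
| $\Delta m^2_{31}$ | $2.507\times10^{-3}\ \mathrm{eV}^2$ | fitted |
| $s^2_{13}$ | 0.02214 | fitted |
| $s^2_{12}$ | 0.3034 | fitted through $M$ |
| $s^2_{23}$ | 0.560 | predicted, $+0.8\sigma$ |
| $\delta_{CP}$ | $180^\circ$ | predicted, $-0.7\sigma$ |
| $m_1,\ m_2,\ m_3$ | 0.004, 8.62, 50.07 meV | $m_1$ predicted |
| $\langle m^{(3)}_{ee}\rangle,\ \langle m_{ee}\rangle$ | 1.44, 3.74 meV | predicted |
| $m_4\lvert U_{\alpha4}\rvert^2$, $\alpha=e,\mu,\tau$ | 2.29, 0.24, 3.39 meV | predicted |

The independent fit of Ref. [18] prefers $s^2_{23}=0.49$. There, $0.560$ lies at about $2\sigma$ and $\delta_{CP}=\pi$ within $2\sigma$.

The replacement $c\to-c$ exchanges $\mu$ and $\tau$. It gives a mirror solution with $s^2_{23}=0.440$ and $\delta_{CP}=0$, a phase disfavoured at $3.2\sigma$ [3]. Our predictions refer to the solution (18); we do not claim to have classified all solutions.

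To propagate the errors, let $u_i$ be the columns of $O$ and use

$$
\delta a_i=u_i^T\delta A\,u_i,\qquad \delta u_i=\sum_{j\ne i}u_j\,\frac{u_j^T\delta A\,u_i}{a_i-a_j}.
$$

With $R=m_2/m_3$, this gives

$$
\begin{pmatrix}\delta s^2_{13}\\ \delta\ln R\\ \delta s^2_{12}\\ \delta s^2_{23}\end{pmatrix}=
\begin{pmatrix}0.0240&0.1430&0.0068\\1.102&-0.085&-0.521\\-0.723&0.248&-0.047\\-0.0055&0.2034&-0.0280\end{pmatrix}
\begin{pmatrix}\delta x\\ \delta c\\ \delta\rho\end{pmatrix}. \tag{20}
$$

Eliminating $\delta x$ and $\delta c$, we find

$$
\begin{aligned}
s^2_{12}&=0.3034-0.413\,\delta\rho-0.685\,\delta\ln R+1.33\,\delta s^2_{13},\\
s^2_{23}&=0.5601-0.056\,\delta\rho-0.036\,\delta\ln R+1.40\,\delta s^2_{13}.
\end{aligned}\tag{21}
$$

Table I gives $R=0.1721$ with a relative error of 0.56%. Treating the input errors as independent,

$$
\rho=0.100\pm0.017,\qquad s^2_{23}=0.560\pm0.001. \tag{22}
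$$

Nothing in the fit required $\rho$ to be positive or of this size. Yet it is the value that Table III gives for $M\sim10^7$–$10^{10}$ GeV, with central value $3\times10^8$ GeV.

The loop is needed. At $\rho=0$, the point $(x,c)=(0.043,0.316)$ reproduces $R=0.1722$ and $s^2_{13}=0.0223$, but gives $s^2_{12}=0.341$. This is more than $5\sigma$ too high.

The corrections from finite $m_4$ are of relative order $\sum_\alpha|U_{\alpha4}|^2=5.9\ \mathrm{meV}/m_4$, which is below 0.3% for $m_4\geq2$ eV. For example, Eq. (13) gives $\delta\ln R=-3.6\ \mathrm{meV}/m_4$. At the benchmark $\Delta m^2_{41}=5\ \mathrm{eV}^2$ of Ref. [7],

$$
|U_{e4}|^2=1.0\times10^{-3},\qquad|U_{\mu4}|^2=1.1\times10^{-4},\qquad|U_{\tau4}|^2=1.5\times10^{-3}. \tag{23}
$$

These values lie below the present short-baseline limits. They also lie below the ranges of $s_{14}^2$ and $s_{24}^2$ targeted in Ref. [7], so the model does not explain the LSND, MiniBooNE or gallium anomalies. As in Ref. [7], an eV-scale state with this mixing needs a nonstandard cosmological history, such as low reheating. We do not address that issue.

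## IV. Muon anomalous magnetic moment

The second doublet of Ref. [7] also served to generate $\Delta a_\mu=(2.51\pm0.59)\times10^{-9}$. The 2025 SM evaluation gives instead $\Delta a_\mu=(0.38\pm0.63)\times10^{-9}$ [19], so no new contribution is required.

In our model the new bosons contribute at order $m_\mu^2/v_\chi^2$ or less. The heavy and sterile neutrinos change the $W$ loop by relative amounts $d^2/M^2$ and $|U_{\mu4}|^2m_4^2/m_W^2$. All are negligible, and $a_\mu$ has its SM value.

## V. Conclusions

We have shown that, with one Higgs doublet and an invertible Dirac matrix, SM loops turn the massless-neutrino condition of the MES into the sum rule (7). For degenerate heavy neutrinos, this sum rule is independent of the flavour structure and is the only general constraint on the $3+1$ mass matrix.

We have used it to build a $B-L$ model that improves on Ref. [7]. The model is anomaly free, has one doublet and fewer singlet scalars, and agrees with all six parameters of Table I within $1\sigma$. It has the same number of neutrino parameters, namely $m_0,x,c,m_4$ and $M$, and the last enters only logarithmically. The correction that the data require has the sign and size of the SM loop.

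The solution has normal ordering, $\sin^2\theta_{23}=0.560$, $\delta_{CP}=180^\circ$ and $\langle m_{ee}\rangle=3.7$ meV, and it fixes the three products $m_4|U_{\alpha4}|^2$. A confirmed first octant or an observation of leptonic CP violation would exclude it.

## Appendix A: Forbidden and suppressed terms

Each flavon changes sign under exactly one of $Z_2$ and $Z_4$. Corrections to the terms of Eq. (1) therefore need two further flavons. For coefficients comparable to the leading ones, they are of relative order $v_\phi^2/\Lambda^2=10^{-4}$.

The entries that vanish in the MES are first filled by the operators in Table V. The $\chi$ insertions are required by $B-L$. For the scales (4), each operator is smaller than the corresponding block of Eq. (5) by about ten orders of magnitude or more.

**Table V.** Leading operators outside the MES texture.

| Operator | Size relative to Eq. (5) |
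|---|---|
| $(LL)HH\chi^\dagger/\Lambda^2$ | $v_\chi M/(y_1v_\xi)^2$ |
| $(L\phi)HS\xi\chi^{\dagger3}/\Lambda^5$, and likewise with $\varphi$ for $\xi$ | $v_\chi M/(y_1y_s\Lambda^2)$ |
| $SS\chi^{\dagger5}/\Lambda^4$ | $v_\chi M/(y_sv_\phi)^2$ |

## Appendix B: Scalar potential

The fields $H$ and $\chi$ couple to the flavons only through $H^\dagger H$ and $\chi^\dagger\chi$ times squared flavon norms. They do not affect the directions of the vacuum.

For the triplets we use real Cartesian components, in which $A_4$ acts by cyclic permutations and pairs of sign changes. CP exchanges the second and third components. Equation (2) then reads $\phi=v_\phi(1,1,1)/\sqrt3$ and $\varphi=\sqrt3v_\varphi(1,0,0)$.

The general renormalizable flavon potential is $V_0+V_1+V_2$, with

$$
\begin{aligned}
V_0={}&\lambda_1(|\phi|^2-v_\phi^2)^2+\lambda_2(|\varphi|^2-3v_\varphi^2)^2+\lambda_3(\xi^2-v_\xi^2)^2+\lambda_4\sum_{i<j}(\phi_i^2-\phi_j^2)^2+\lambda_5\sum_{i<j}\varphi_i^2\varphi_j^2,\\
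V_1={}&\kappa_1|\phi|^2|\varphi|^2+\kappa_2|\phi|^2\xi^2+\kappa_3|\varphi|^2\xi^2+\kappa_4\,\xi\varphi_1\varphi_2\varphi_3,\\
V_2={}&\epsilon_1\sum_i\phi_i^2\varphi_i^2+\epsilon_2\sum_{i<j}\phi_i\phi_j\varphi_i\varphi_j+\epsilon_3\,\xi(\phi_2\phi_3\varphi_1+\phi_3\phi_1\varphi_2+\phi_1\phi_2\varphi_3).
\end{aligned}
$$

For $\lambda_n>0$, $V_0$ is a sum of squares. It vanishes exactly when $\phi$ lies along a body diagonal, $\varphi$ lies along an axis, and the norms take the stated values. Sign changes from $A_4\times Z_4$ bring $\phi$ to the direction $(1,1,1)$. A cyclic permutation and $Z_2$ then bring $\varphi$ to $(1,0,0)$. Every global minimum of $V_0$ is thus equivalent to Eq. (2), with either sign of $v_\xi$.

At these points the gradients of the squared expressions span field space, so the Hessian is positive definite. The quartic part of $V_0$ is also positive definite. For sufficiently small $\kappa_n$ and $\epsilon_n$, the global minima therefore stay near these points. By the implicit function theorem there is exactly one minimum near each.

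By uniqueness, this minimum preserves every symmetry of the potential that fixes the unperturbed point. In particular, it preserves CP. When $\epsilon_n=0$, $A_4$ acts separately on $\phi$ and $\varphi$, so the residual $Z_3$ of $\phi$ and $Z_2$ of $\varphi$ also survive and the alignment is exact.

Otherwise the directions shift at first order in $\epsilon_n/\lambda_m$. We assume that these ratios are below about $10^{-3}$. The symmetry does not enforce this, which is the usual alignment problem of nonsupersymmetric $A_4$ models [14].

## References

1. JUNO Collaboration, arXiv:2609.37895.
2. MicroBooNE Collaboration, Nature 648, 64 (2025); KATRIN Collaboration, Nature 648, 70 (2025).
3. M. Beccaria, D. V. Forero, P. Martínez-Miravé, C. A. Ternes, M. Tórtola and J. W. F. Valle, arXiv:2612.18488.
4. E. J. Chun, A. S. Joshipura and A. Yu. Smirnov, Phys. Lett. B 357, 608 (1995); J. Barry, W. Rodejohann and H. Zhang, arXiv:1105.3911; H. Zhang, arXiv:1110.6838.
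5. R. Krishnan, A. Mukherjee and S. Goswami, arXiv:2001.07388.
6. V. V. Vien, arXiv:2105.07394.
7. V. V. Vien, H. N. Long and A. E. Cárcamo Hernández, arXiv:2206.06564.
8. S. Dev et al., arXiv:1902.01742.
9. E.-H. Shang, J.-N. Lu, G.-J. Ding and S. F. King, arXiv:2601.09598.
10. A. Pilaftsis, Z. Phys. C 55, 275 (1992); W. Grimus and L. Lavoura, Phys. Lett. B 546, 86 (2002).
11. S. Antusch, J. Kersten, M. Lindner and M. Ratz, hep-ph/0203233; J. Bergström, M. Malinský, T. Ohlsson and H. Zhang, arXiv:1009.2762. For running with a light sterile state, see A. Ibarra and I. Navarro, hep-ph/9912282.
12. P. S. B. Dev and A. Pilaftsis, arXiv:1209.4051 and arXiv:1212.3808. See also J. Lopez-Pavon, E. Molinaro and S. T. Petcov, arXiv:1506.05296.
13. J. Heeck and H. Zhang, arXiv:1211.0538.
14. G. Altarelli and F. Feruglio, hep-ph/0504165 and hep-ph/0512103.
15. F. Feruglio, C. Hagedorn and R. Ziegler, arXiv:1211.5560; G.-J. Ding, S. F. King and A. J. Stuart, arXiv:1307.4212.
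16. G.-y. Huang and S. Zhou, arXiv:2009.04851, Tables 5 and 6.
17. S. Davidson, G. Isidori and A. Strumia, hep-ph/0611389.
18. F. Capozzi, E. Lisi, F. Marcone and A. Marrone, arXiv:2612.34662.
19. R. Aliberti et al., arXiv:2505.21476.
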